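\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}

\DeclareMathOperator{\CR}{CR}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Os}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the cascade construction of the Liouville measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru, Powell and Sep\'ulveda showed that the subcritical and critical Liouville measures of the planar Gaussian free field are limits of multiplicative cascades built from local sets, which settled a conjecture of A\"id\'ekon. They also established the Seneta--Heyde rescaling for these cascades. We give a short proof of these results. At criticality, one estimate yields both the convergence of the derivative martingale and the identity of its limit, along general sequences of local sets. The Seneta--Heyde rescaling then follows from an elementary inequality for Laplace transforms, with no spine decomposition, no renewal theory and only first moments of the cascade.
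\end{abstract}
\maketitle

\section{Introduction}

Kahane's theory of Gaussian multiplicative chaos \cite{Kah} attaches random measures to log-correlated Gaussian fields. When the field is a planar Gaussian free field (GFF) $\Gamma$, the measures $\mu^\gamma=\text{``}e^{\gamma\Gamma}dz\text{''}$ are known as Liouville measures. They are usually obtained by mollifying $\Gamma$. This works directly for $\gamma<2$ \cite{DS,Ber}, while for $\gamma=2$ a further renormalization produces a critical measure $\mu'$ \cite{DRSV1,DRSV2,Pow}.

A\"id\'ekon \cite{Ai} built measures from nested conformal loop ensembles, in the manner of a multiplicative cascade, and conjectured that for CLE$_4$ they are the Liouville measures. Aru, Powell and Sep\'ulveda \cite{APS} proved this by approximating $\Gamma$ along increasing local sets $A^n$. Let $h_n$ be the harmonic function that $A^n$ reveals, let $r_n(z)$ be the conformal radius of its complement seen from $z$, and put
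\[
M_n^\gamma(dz)=e^{\gamma h_n(z)}r_n(z)^{\gamma^2/2}\,dz,\qquad
D_n(dz)=\big(2\log(1/r_n(z))-h_n(z)\big)\,M_n^2(dz).
\]
They showed that $M_n^\gamma\to\mu^\gamma$ for $\gamma<2$. When $A^n$ is the first passage set of level $n$, they showed that $D_n\to\mu'$, and that $\sqrt n\,M_n^2\to\frac2{\sqrt\pi}\mu'$ together with a weighted version of this Seneta--Heyde rescaling.

We reprove these statements in full, in Theorems \ref{thm:sub}, \ref{thm:der} and \ref{thm:sh}. The subcritical argument of \cite{APS} is already brief and we keep it essentially unchanged. Nearly all of the work is at criticality, and that is the part we simplify.

For the derivative martingale, \cite{APS} takes the convergence from \cite{Ai} and identifies the limit using a uniform integrability theorem from \cite{Pow}. We need neither of these. We keep the idea of \cite{APS} of truncating the circle-average approximation and conditioning it on the local set, but we turn it into a single inequality, \eqref{eq:key}, from which the convergence itself can be read off. Uniform integrability comes from a short $L^2$ bound, analogous to the one found by Lacoin \cite{Lac} for almost star-scale invariant fields. The resulting proof applies to the general sequences of local sets used in the subcritical case. In particular it covers nested CLE$_4$, a case that is indicated without proof in \cite[Remark 6.5]{APS}.

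For the Seneta--Heyde rescaling, \cite{APS} adapts the second moment method of A\"id\'ekon and Shi \cite{AS} and Madaule \cite{Mad}. This involves rooted measures, renewal functions, a separation of scales and geometric estimates from \cite{Ai}. For branching random walks, Boutaud and Maillard \cite{BM} found a simpler route through conditional Laplace transforms, an idea going back to Maillard and Zeitouni \cite[Appendix B]{MZ}. Their main step is a truncated moment estimate, proved with a spine decomposition and potential kernel bounds. We also use conditional Laplace transforms, but we need no such estimate. After a harmless cut-off, the contribution of each cell of the cascade to $\sqrt nM_n^2$ is at most a constant times its contribution to the truncated derivative martingale. The latter concentrates simply because it converges, and Lemma \ref{lem:laplace} says that concentration passes to dominated sums. Moreover, placing the barrier at all rational levels removes any overshoot, so the first moments are given exactly by a Bessel process.

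Sections \ref{sec:prelim} and \ref{sec:background} state the results that we use from the literature. Section \ref{sec:sub} treats the subcritical measures. Section \ref{sec:crit} treats first the derivative martingale and then the Seneta--Heyde rescaling. We do not discuss the variants for multiply connected domains and boundary measures in \cite[Section 5]{APS}.

\section{Preliminaries on the free field and local sets}\label{sec:prelim}

As in \cite{APS}, we work in the unit disk $\D$. Let $\Gamma$ be a zero-boundary GFF, with Green's function normalized by $G_\D(x,y)\sim\log(1/|x-y|)$. Put $d_z=1-|z|$. For $0<\eps\le d_z$, let $\Gamma_\eps(z)$ be the jointly continuous version of the average of $\Gamma$ on $\partial B(z,\eps)$. Its variance is $\log(\CR(z,\D)/\eps)$, where $\CR$ denotes the conformal radius. Given the field outside $B(z,\delta)$, the process $\Gamma_{\delta e^{-t}}(z)-\Gamma_\delta(z)$ is a standard Brownian motion, and disjoint disks give conditionally independent Brownian motions.

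To deal with the boundary, we agree that \emph{a quantity attached to the circle $\partial B(z,\eps)$ takes, when $\eps>d_z$, its value at radius $d_z$}. Throughout, $f$ is a bounded Borel function on $\D$, and $\mu(f)=\int f\,d\mu$.

\subsection{Admissible local sets}

A random closed set $A\subset\overline\D$ is a \emph{local set} \cite{SS} if $\Gamma=\Gamma_A+\Gamma^A$, where $\Gamma_A$ coincides off $A$ with a harmonic function $h_A$, and $\Gamma^A$ is a GFF in $\D\setminus A$ conditionally on $\F_A=\sigma(A,\Gamma_A)$. The following definition collects the hypotheses of \cite[Proposition 4.4]{APS}.

\begin{defn}
A local set $A$ is \emph{admissible} if it is a measurable function of $\Gamma$, has zero area, $A\cup\partial\D$ is connected, and all circle averages of $\Gamma_A$ are at most some constant $K$. An \emph{admissible sequence} is an increasing sequence $(A^n)$ of admissible local sets whose union is dense in $\D$.
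\end{defn}

For such a sequence the $\sigma$-algebras $\F_n=\F_{A^n}$ increase \cite{SS}. For $z\notin A$ we write $r_A(z)=\CR(z,\D\setminus A)\le 1$ and $\delta_A(z)=d(z,A\cup\partial\D)$. By Koebe's theorem, $\delta_A\le r_A\le4\delta_A$. Along a sequence we write $h_n,r_n,\delta_n$.

\begin{lemma}\label{lem:cond}
Let $A$ be admissible, and work conditionally on $\F_A$, with $z\notin A$.
\begin{enumerate}[(i)]
\item If $\eps\le\delta_A(z)$, then $\Gamma_\eps(z)$ is Gaussian with mean $h_A(z)$ and variance $\log(r_A(z)/\eps)$.
\item If $\eps\ge\delta_A(z)$ and $\gamma\ge0$, then $\E[e^{\gamma\Gamma_\eps(z)}\mid\F_A]\le C(\gamma,K)$.
\end{enumerate}
Moreover, for an admissible sequence the $\F_n$ generate $\sigma(\Gamma)$.
\end{lemma}

\begin{proof}
Part (i) is the mean value property of $h_A$. Let $x,y$ lie in one component of $\D\setminus A$, and map $\D$ conformally onto this component with $0\mapsto x$ and $u\mapsto y$. Then $G_{\D\setminus A}(x,y)=\log(1/|u|)$, and the growth theorem gives $|x-y|\le r_A(x)|u|/(1-|u|)^2$. That is,
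\begin{equation}\label{eq:green}
2\cosh G_{\D\setminus A}(x,y)\le 2+r_A(x)/|x-y|.
\end{equation}
In (ii) we may assume that $\eps\le d_z$. For $x\in\partial B(z,\eps)$ we have $r_A(x)\le8\eps$, so $G_{\D\setminus A}(x,y)\le\log(2+8\eps/|x-y|)$. Hence the conditional variance of $\Gamma_\eps(z)$ is bounded by an absolute constant, while its conditional mean is at most $K$.

Finally, along an admissible sequence $r_n\to0$, so $G_{\D\setminus A^n}\to0$ off the diagonal by \eqref{eq:green}. By dominated convergence, $(\Gamma_{A^n},\varphi)\to(\Gamma,\varphi)$ in $L^2$ for every test function $\varphi$.
\end{proof}

\subsection{First passage sets}\label{sec:fps}

The \emph{first passage set} $A_a$ of level $a\ge0$ is the unique local set such that $h_{A_a}=a$ and $a-\Gamma_{A_a}$ is a positive measure, with $A_0=\partial\D$. Let $T_b$ denote the hitting time of $b$ by a standard Brownian motion $B$. We use the following facts from \cite{ASW,ALS}.
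\begin{enumerate}[(F1)]
\item The set $A_a$ is admissible, and its law is conformally invariant.
\item The set $A_{a+b}$ is obtained from $A_a$ by adding, in each component of $\D\setminus A_a$, the first passage set of level $b$ of the restriction of $\Gamma^{A_a}$ to that component.
\item For fixed $z$, the variable $\log(\CR(z,\D)/r_{A_a}(z))$ has the law of $T_a$.
\item The set $A_\pi$ is obtained by exploring the CLE$_4$ coupled with $\Gamma$, whose loops carry independent fair labels $\pm\pi$, and iterating inside each loop until the accumulated label is $\pi$. In particular, for $a\ge\pi$ the component of $\D\setminus A_a$ containing $0$ is a.s.\ relatively compact in $\D$.
\end{enumerate}
Thus $(A_{a_n})$ is an admissible sequence whenever $a_n\uparrow\infty$. The successive generations of nested CLE$_4$ give another example.

\subsection{A change of measure}\label{sec:bessel}

For $x>0$, put $\rho_t=x+2t-B_t$ and
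\begin{equation}\label{eq:W}
W_t=\frac{\rho_t}{x}\,e^{2B_t-2t}\,\one_{\{\rho>0\text{ on }[0,t]\}}.
\end{equation}
By Girsanov's theorem and Doob's $h$-transform, $W$ is a martingale of mean one, and under the law $\Q_x$ with density process $W$, the process $\rho$ is a three-dimensional Bessel process started from $x$ \cite{RY}. In other words it is the norm of a Brownian motion in $\R^3$. Hence $\rho_t/t\to0$ a.s., $1/\rho$ is a supermartingale, and uniformly in $x$,
\begin{equation}\label{eq:bessel}
\Q_x[1/\rho_t]\le\sqrt{2/(\pi t)},\qquad \Q_x[e^{-\rho_t}/\rho_t]\le Ct^{-3/2}.
\end{equation}
The second bound holds because the heat kernel in $\R^3$ is at most $(2\pi t)^{-3/2}$.

\section{Background on the Liouville measure and on A\"id\'ekon's measures}\label{sec:background}

\subsection{The subcritical measures}

Let $\mu_\eps^\gamma(dz)=\eps^{\gamma^2/2}e^{\gamma\Gamma_\eps(z)}dz$. For $\gamma\in[0,2)$, the Liouville measure $\mu^\gamma$ is characterized by the fact that $\mu^\gamma_\eps(f)\to\mu^\gamma(f)$ in $L^1$ for every $f$ \cite{DS,Ber}.

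\subsection{The critical measure}

Let $Y_\eps(z)=2\log(1/\eps)-\Gamma_\eps(z)$ and $\nu_\eps(dz)=Y_\eps(z)\mu^2_\eps(dz)$. We use two facts, the first of which serves as the definition of $\mu'$.
\begin{enumerate}[(C1)]
\item There is a random Radon measure $\mu'$ on $\D$ such that, for $f\in C_c(\D)$, we have $\nu_\eps(f)\to\mu'(f)$ and $\mu_\eps^2(f)\to0$ in probability \cite[Theorem 1.1 and Section 2.4]{Pow}. It is the critical measure of \cite{DRSV2}, up to a factor $\CR(z,\D)^2$ that comes from normalizing by $\eps$ instead of the variance.
\item For a GFF in a bounded simply connected domain, the infimum of $Y_\eps(z)$ over $z$ in a compact subset and $\eps$ at most a fixed distance smaller than that to the boundary is a.s.\ finite; see \cite[Section 2.3]{Pow} and \cite{HRV}.
\end{enumerate}
Both are also used in \cite{APS}. From (C2) we deduce that the events
\[
\Omega_\beta=\Big\{\inf_{z\in\D,\ 0<\eps\le d_z}Y_\eps(z)>-\beta\Big\}
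\]
increase to an event of full probability. Indeed, the restriction to $\D$ of a GFF in a larger disk is $\Gamma$ plus an independent centered Gaussian field. If some circle has $Y_\eps(z)<-\beta$ for $\Gamma$, then by symmetry it does so for the larger field with conditional probability at least $1/2$. Now apply (C2) to the larger field and let $\beta\to\infty$.

\subsection{The measures of \cite{Ai}}

A\"id\'ekon iterates the CLE$_4$ procedure of (F4) to obtain sets $\tilde A^k$, and defines
\[
\tilde M_k^\gamma(dz)=\frac{\CR(z,\D\setminus\tilde A^k)^{\gamma^2/2}}{\E[\CR(0,\D\setminus\tilde A^1)^{\gamma^2/2}]^k}\,dz,
\qquad \tilde D_k=-2\,\partial_\gamma\tilde M_k^\gamma\big|_{\gamma=2}.
\]
By (F2) and (F4) we may take $\tilde A^k=A_{\pi k}$, and by (F3) the denominator equals $e^{-\gamma\pi k}$. So along this sequence
\begin{equation}\label{eq:aidekon}
\tilde M^\gamma_k=M_k^\gamma\quad\text{and}\quad\tilde D_k=2D_k,
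\end{equation}
with the notation of the introduction.

\section{The subcritical measure from local sets}\label{sec:sub}

\begin{thm}\label{thm:sub}
Along any admissible sequence, $M_n^\gamma(f)$ is a martingale for every $\gamma\ge0$. If $\gamma<2$, it equals $\E[\mu^\gamma(f)\mid\F_n]$ and converges to $\mu^\gamma(f)$ a.s.\ and in $L^1$. In particular, a.s.\ $M_n^\gamma\to\mu^\gamma$ weakly.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cond}, the conditional mean of $\eps^{\gamma^2/2}e^{\gamma\Gamma_\eps(z)}$ given $\F_n$ equals $e^{\gamma h_n(z)}r_n(z)^{\gamma^2/2}$ when $\eps\le\delta_n(z)$, and is bounded uniformly in $\eps$ and $z$. Since $A^n$ has zero area, $\E[\mu_\eps^\gamma(f)\mid\F_n]\to M_n^\gamma(f)$ boundedly as $\eps\to0$. The tower property gives the first claim. For $\gamma<2$ the limit is also $\E[\mu^\gamma(f)\mid\F_n]$, and the $\F_n$ generate $\sigma(\Gamma)$, which gives the second.\footnote{For $\gamma<2$ the same proof works if the bounds $K$ are random and a.s.\ finite, since a.s.\ convergence of the conditional means then suffices.} For weak convergence, use a countable dense subset of $C(\overline\D)$.
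\end{proof}

For first passage sets, monotonicity of the conformal radius gives $e^{-\gamma\eta}M^\gamma_{b+\eta}\le M^\gamma_a\le e^{\gamma\eta}M^\gamma_b$ when $b\le a\le b+\eta$, where the index now denotes the level. So the convergence also holds as $a\to\infty$ through real values.

\section{The critical regime}\label{sec:crit}

From now on we write $M_n=M_n^2$ and $X_n=2\log(1/r_n)-h_n$, so that $D_n=X_nM_n$. The letter $C$ denotes constants that may depend on the truncation parameter $\beta\ge1$, but on nothing else. Truncation at a barrier is a standard device in this subject; see \cite{BK,DRSV1}.

We shall use an observation from \cite{APS}. On the disk $B(z,\delta_n(z)/2)$ we have $r_n\ge\delta_n(z)/2\ge r_n(z)/8$, and by Jensen's inequality the average of $e^{2h_n}$ on this disk is at least $e^{2h_n(z)}$. As $e^{2h_n}r_n^4=e^{-2X_n}$, it follows that
\begin{equation}\label{eq:koebe}
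\sup_{z\notin A^n} e^{-2X_n(z)}\le C\,M_n(\D).
\end{equation}
The nonnegative martingale $M_n(\D)$ is a.s.\ bounded. Hence a.s.\ $X_n(z)$ is bounded below, uniformly in $n$ and $z$.

\subsection{The derivative martingale}

\begin{thm}\label{thm:der}
Along any admissible sequence, $D_n(f)$ is a martingale, and almost surely
\[
D_n(f)\to\mu'(f)\quad\text{and}\quad M_n(\D)\to0.
\]
In particular, a.s.\ $D_n\to\mu'$ weakly. The measure $\mu'$ is finite, and $\mu'(\Os)>0$ a.s.\ for each Borel set $\Os\subset\D$ of positive area.
\end{thm}

By \eqref{eq:aidekon}, Theorems \ref{thm:sub} and \ref{thm:der} contain A\"id\'ekon's conjecture.

\begin{cor}
Almost surely, $\tilde M_k^\gamma\to\mu^\gamma$ for each fixed $\gamma<2$, and $\tilde D_k\to2\mu'$, in the weak topology.
\end{cor}

For the proof of Theorem \ref{thm:der}, let $I_\eps(z)$ be the indicator that $Y_{\eps'}(z)>-\beta$ for all $\eps'\in[\eps,d_z]$, and set
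\[
u_\eps(z)=(Y_\eps(z)+\beta)\,\eps^2e^{2\Gamma_\eps(z)}I_\eps(z),\qquad \nu_\eps^\beta(f)=\int_\D f\,u_\eps\,dz.
\]
For $\eps\le\delta\le d_z$ we have
\begin{equation}\label{eq:uW}
u_\eps(z)=u_\delta(z)\,W_{\log(\delta/\eps)},
\end{equation}
where $W$ is the martingale \eqref{eq:W} built from $x=Y_\delta(z)+\beta$ and the circle averages inside $B(z,\delta)$. As $\Gamma_{d_z}(z)$ has variance at most $\log2$, and as $y^+\le e^y$, we obtain
\begin{equation}\label{eq:ubounds}
0<\E[u_\eps(z)]=\E[u_{d_z}(z)]\le Cd_z,\qquad u_\eps(z)\le e^{\beta+\Gamma_\eps(z)}.
\end{equation}

\begin{lemma}\label{lem:L2}
The variables $\nu_\eps^\beta(f)$, $\eps\le1$, are bounded in $L^2$. On $\Omega_\beta$, the measure $\mu'$ is finite and $\nu^\beta_\eps(f)\to\mu'(f)$ in probability.
\end{lemma}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:der} assuming Lemma \ref{lem:L2}]
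Since $h_n$ is bounded above and $r_n\le1$, the $\gamma$-derivative of the density of $M_n^\gamma$ is bounded for $\gamma\in[1,3]$. Differentiating the martingale identity of Theorem \ref{thm:sub} at $\gamma=2$ shows that $D_n(f)$ is a martingale.

Let $\Lambda(f)$ be a weak limit point of $\nu^\beta_\eps(f)$ in $L^2$ as $\eps\to0$. By the lemma, $\Lambda(f)=\mu'(f)$ on $\Omega_\beta$. We compute its conditional mean given $\F_n$. If $\eps\le\delta_n(z)$, then \eqref{eq:uW} and the Markov property of $\Gamma^{A^n}$ give $\E[u_\eps(z)\mid\F_n]=\E[u_{\delta_n(z)}(z)\mid\F_n]$. If $\eps\ge\delta_n(z)$, then \eqref{eq:ubounds} and Lemma \ref{lem:cond}(ii) bound $\E[u_\eps(z)\mid\F_n]$ uniformly in $\eps$ and $z$. By bounded convergence,
\[
\E[\Lambda(f)\mid\F_n]=\int_\D f(z)\,\E[u_{\delta_n(z)}(z)\mid\F_n]\,dz.
\]
Fix $z$ and drop it from the notation. Given $\F_n$, we have $\Gamma_{\delta_n}=h_n+N$, where $N$ is a centered Gaussian of variance $s=\log(r_n/\delta_n)\le\log4$. Thus
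\[
u_{\delta_n}=e^{2h_n}r_n^2\,(X_n+\beta+2s-N)\,e^{2N-2s}\,I_{\delta_n}.
\]
Without the last factor, the conditional mean would be exactly $e^{2h_n}r_n^2(X_n+\beta)$. That factor equals $1$ on $\Omega_\beta$. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:key}
\big|\E[\Lambda(f)\mid\F_n]-D_n(f)-\beta M_n(f)\big|\le C\|f\|_\infty\,\P(\Omega_\beta^c\mid\F_n)^{1/2}\,Z_n,
\end{equation}
where $Z_n=\int(|X_n|+1)\,dM_n<\infty$.

On $\Omega_\beta$, a.s.\ $\P(\Omega_\beta^c\mid\F_n)\to0$ and $\E[\Lambda(f)\mid\F_n]\to\mu'(f)$. Since $X_n$ is bounded below and $M_n(\D)$ is bounded, we have $Z_n\le D_n(\D)+O(1)$ a.s. Then \eqref{eq:key} with $f=1$ gives $Z_n\le o(1)Z_n+O(1)$ on $\Omega_\beta$, so $Z_n$ is bounded there. Returning to \eqref{eq:key}, we find that
\[
D_n(f)+\beta M_n(f)\to\mu'(f)\quad\text{a.s.\ on }\Omega_\beta.
\]
The same holds with $\beta+1$ in place of $\beta$, and $\Omega_\beta\subset\Omega_{\beta+1}$. Subtracting gives $M_n(f)\to0$, and hence $D_n(f)\to\mu'(f)$, a.s.\ on $\Omega_\beta$. Now let $\beta\to\infty$. By \eqref{eq:koebe} the measures $D_n$ are eventually positive, and weak convergence follows as before.

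It remains to prove positivity. Note that $\nu_\eps^\beta$ increases with $\beta$. If $\mu'(\Os)=0$ a.s., the lemma would therefore give $\nu_\eps^1(\Os)\to0$ in probability and thus in $L^1$, contradicting \eqref{eq:ubounds}. So $\P(\mu'(\Os)>0)>0$. By (C1), adding $\varphi\in C_c^\infty(\D)$ to $\Gamma$ multiplies $\mu'$ by $e^{2\varphi}$. The event $\{\mu'(\Os)>0\}$ is thus a.s.\ invariant under a dense subspace of Cameron--Martin shifts, and it has probability one by the Gaussian zero--one law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L2}]
Define $v_\delta(z)$ like $u_\delta(z)$, but without the constraints at radii $\eps'\in(\delta,3\delta)$. For $z,w\in\D$ and $\delta=\eps\vee\frac12|z-w|$, we have
\begin{equation}\label{eq:twopoint}
\E[u_\eps(z)u_\eps(w)]\le\E[v_\delta(z)v_\delta(w)].
\end{equation}
This is clear if $\delta=\eps$. Otherwise, the open disks $B(z,\delta\wedge d_z)$ and $B(w,\delta\wedge d_w)$ are disjoint, and they do not meet any circle on which $v_\delta(z)$ or $v_\delta(w)$ depends. Conditioning on the field outside both disks and using \eqref{eq:uW} in each of them gives \eqref{eq:twopoint}.

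Next we claim that
\begin{equation}\label{eq:onepoint}
\E[v_\delta(z)^2]\le C\psi(\delta),\qquad\text{where }\psi(\delta)=\delta^{-2}(1+\log(1/\delta))^{-3/2}.
\end{equation}
The function $\psi$ is decreasing on $(0,1]$, with $\psi(1)=1$. If $d_z\le9\delta$, then $\Gamma_\delta(z)$ has variance at most $\log18$, and the bound $v_\delta\le e^{\beta+\Gamma_\delta}$ suffices. Otherwise put $t=\log(d_z/3\delta)>1$ and $y=Y_{3\delta}(z)+\beta$. We have
\[
v_\delta=\delta^{-2}(Y_\delta+\beta)^+e^{-2Y_\delta}I_{3\delta}\le C\delta^{-2}e^{-3(Y_\delta+\beta)/2}I_{3\delta},
\]
and $Y_\delta-Y_{3\delta}$ is a Gaussian variable of fixed law, independent of the larger circles. Using \eqref{eq:uW}, \eqref{eq:bessel} and \eqref{eq:ubounds} for the last step, we get
\[
\E[v_\delta^2]\le C\delta^{-4}\,\E[e^{-3y}I_{3\delta}]\le C\delta^{-2}\,\E[u_{3\delta}\,e^{-y}/y]\le C\delta^{-2}d_z\,t^{-3/2}.
\]
Since $1+\log(1/\delta)\le Ct(1+\log(1/d_z))$, this proves \eqref{eq:onepoint}.

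By \eqref{eq:twopoint}, \eqref{eq:onepoint} and Cauchy--Schwarz,
\[
\E[\nu^\beta_\eps(1)^2]\le C\iint_{\D^2}\psi(|z-w|/2)\,dz\,dw\le C\int_0^\infty\frac{dt}{(1+t)^{3/2}}<\infty.
\]

Finally, on $\Omega_\beta$ we have $\nu^\beta_\eps=\nu_\eps+\beta\mu_\eps^2$, so the convergence for $f\in C_c(\D)$ is (C1). By \eqref{eq:ubounds}, $\E|\nu_\eps^\beta(f)|\le C\int|f|\,dz$. By Fatou's lemma, the measure $\E[\one_{\Omega_\beta}\mu'(dz)]$ is then at most $C\,dz$. So $\mu'$ is finite on $\Omega_\beta$, and the convergence extends to all $f$ by density of $C_c(\D)$ in $L^1(dz)$.
\end{proof}

\subsection{The Seneta--Heyde rescaling}

We now specialize to first passage sets, and index $\F,r,X,M,D$ by the level $a$. Thus $X_a=2\log(1/r_a)-a$ and $M_a(dz)=e^{2a}r_a(z)^2dz$. Let $R_1$ be the endpoint of a Brownian meander, whose density is $ye^{-y^2/2}$ on $(0,\infty)$.

\begin{thm}\label{thm:sh}
For every bounded continuous $F:\R\to\R$, as $a\to\infty$,
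\[
\sqrt a\int_\D f(z)\,F\Big(\frac{2X_a(z)}{\sqrt a}\Big)M_a(dz)\longrightarrow\frac2{\sqrt\pi}\,\E[F(\sqrt2R_1)]\,\mu'(f)\quad\text{in probability.}
\]
\end{thm}

Taking $F=1$ shows that $\sqrt aM_a\to\frac2{\sqrt\pi}\mu'$ in probability, both on each Borel set and weakly. This is \cite[Theorem 6.6]{APS}. If $f=\one_\Os$ with $\Os$ of positive area, then Theorem \ref{thm:der} allows us to divide by $2D_a(\Os)$. The ratio tends to $\pi^{-1/2}\E[F(\sqrt2R_1)]$, which is \cite[Theorem 6.7]{APS}.

It suffices to let $a\to\infty$ along a fixed increasing sequence, and we may assume that this sequence contains all nonnegative integers.

\subsubsection{The truncated martingale}

Let $J_a(z)$ be the indicator that $X_b(z)\ge-\beta$ for all rational $b\le a$, and define the positive measure
\[
\bar D_a(dz)=(X_a(z)+\beta)\,J_a(z)\,M_a(dz).
\]
Let $\Omega'_\beta$ be the event that $\inf X_b(z)>-\beta$, the infimum being over all $z$ and all levels $b$ that are rational or in our sequence. Since $X_b\ge X_{\lfloor b\rfloor}-1$, the remark after \eqref{eq:koebe} shows that $\P(\Omega_\beta')\to1$ as $\beta\to\infty$. On $\Omega'_\beta$ we have $\bar D_a=D_a+\beta M_a$.

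Let $\xi$ be the value at time $1/2$ of a three-dimensional Bessel process started from $0$. Its explicit density gives
\begin{equation}\label{eq:xi}
\E[F(2\xi)/\xi]=\tfrac2{\sqrt\pi}\,\E[F(\sqrt2R_1)].
\end{equation}

\begin{lemma}\label{lem:first}
For levels $k\le a$ and Borel functions $f,g\ge0$,
\begin{equation}\label{eq:first}
\E\Big[\int f\,g(X_a+\beta)\,d\bar D_a\,\Big|\,\F_k\Big]=\int f(z)\,\Q_{X_k(z)+\beta}\big[g(\rho_{T_{a-k}})\big]\,\bar D_k(dz).
\end{equation}
Under each $\Q_x$, as $b\to\infty$, we have $\rho_{T_b}/\sqrt b\to\xi$ in law and $\Q_x[\sqrt b/\rho_{T_b}]\to\E[1/\xi]$. Moreover $\Q_x[\sqrt b/\rho_{T_b}]\le2$ for all $x>0$ and $b\ge1$.
\end{lemma}

\begin{proof}
Fix $z$ with $J_k(z)=1$, and let $x=X_k(z)+\beta$. By (F1)--(F3), given $\F_k$, the process $b\mapsto\log(r_k(z)/r_{k+b}(z))$ has the same finite-dimensional laws as $b\mapsto T_b$. Under this identification,
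\[
X_{k+b}(z)+\beta=x+2T_b-b=\rho_{T_b},
\]
and the density of $M_{k+b}$ at $z$ is that of $M_k$ times $e^{2b-2T_b}$.

Furthermore, $J_a(z)=1$ if and only if $\rho\ge0$ on $[0,T_{a-k}]$. One direction is clear. For the other, let $t\le T_{a-k}$. If $B_t\le0$, then $\rho_t\ge0$. If not, let $b$ increase strictly to $B_t$ with $k+b$ rational. Then $T_b\le t$, so $\rho_t\ge\limsup\rho_{T_b}\ge0$.

Hence, a.s., the density of $\bar D_a$ at $z$ is that of $\bar D_k$ times $W_{T_{a-k}}$, both densities being zero if $x=0$. The time $T_{a-k}$ is also finite under $\Q_x$, where $B_t=x+2t-\rho_t\to\infty$. This proves \eqref{eq:first}.

Under $\Q_x$ we have $B_t/t\to2$, so $T_b/b\to1/2$. The convergence in law then follows by Brownian scaling and continuity. Since $\rho_{T_b}>0$, we have $T_b\ge(b-x)/2$. Optional stopping for the supermartingale $1/\rho$, together with \eqref{eq:bessel}, gives
\[
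\Q_x[1/\rho_{T_b}]\le\min\Big\{\frac1x,\ \frac2{\sqrt{\pi(b-x)^+}}\Big\}.
\]
Distinguishing $x\le b/2$ from $x>b/2$ yields the uniform bound. As $\E[1/\xi]=2/\sqrt\pi$ by \eqref{eq:xi}, the same inequality and Fatou's lemma yield the convergence of the means.
\end{proof}

With $g=1$, we see that $\bar D_a(f)$ is a nonnegative martingale for $f\geq0$. Denote its limit by $\bar D_\infty(f)$. By Theorem \ref{thm:der}, $\bar D_\infty(f)=\mu'(f)$ on $\Omega'_\beta$.

\subsubsection{Proof of Theorem \ref{thm:sh}}

We need two more lemmas. The first transfers concentration from a sum of independent terms to any sum that it dominates term by term. The second says that no single cell of the cascade carries much mass.

\begin{lemma}\label{lem:laplace}
Let $(U_i,V_i)$ be countably many independent pairs with $0\le2U_i\le V_i$. Let $U=\sum U_i$ and $V=\sum V_i$, and suppose that $\E V<\infty$. Then
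\[
\E\big[(e^{\E U-U}-1)^2\big]\le\exp\Big(\frac12\sum_i(\E V_i)^2\Big)\,\E\big[e^{\E V-V}\big]-1.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
As $k\to\infty$ through the integers, $\max_O\bar D_k(O)\to0$ in probability, where $O$ ranges over the components of $\D\setminus A_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sh} assuming Lemmas \ref{lem:laplace} and \ref{lem:small}]
By linearity, assume that $0\le f,F\le1$. For $y>0$ put
\[
g_a(y)=\frac{\sqrt a}{y}\,F\Big(\frac{2(y-\beta)}{\sqrt a}\Big).
\]
On $\Omega'_\beta$, the quantity in the theorem equals $\int f\,g_a(X_a+\beta)\,d\bar D_a$. By \eqref{eq:xi}, it is enough to show for each $\beta$ that this integral converges in probability to $\E[F(2\xi)/\xi]\,\bar D_\infty(f)$.

Fix $L>0$, and let
\[
U_a=\int f\,(g_a\wedge L)(X_a+\beta)\,d\bar D_a,\qquad c_L=\E[(F(2\xi)/\xi)\wedge L].
\]
The part that is cut off is small. Indeed, $(g_a(y)-L)^+\le\sqrt a/y-(\sqrt a/y)\wedge L$, so Lemma \ref{lem:first} with $k=0$ and dominated convergence give
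\[
\limsup_{a\to\infty}\,\E\int(g_a-L)^+(X_a+\beta)\,d\bar D_a\le\bar D_0(\D)\,\E[(1/\xi-L)^+].
\]
This tends to $0$ as $L\to\infty$, while $c_L\to\E[F(2\xi)/\xi]$. So we need only prove that $U_a\to c_L\bar D_\infty(f)$ in probability.

Fix an integer $k$. By Lemma \ref{lem:first} and bounded convergence,
\begin{equation}\label{eq:mean}
\E[U_a\mid\F_k]\to c_L\bar D_k(f)\quad\text{a.s.\ as }a\to\infty.
\end{equation}
For each component $O$ of $\D\setminus A_k$, let $U_O$ be the part of the integral $U_a$ over $O$, and let $V_O=2L\bar D_a(O)$. Then $0\le 2U_O\le V_O$. Given $\F_k$, these pairs are independent by (F2), and $V_O$ has mean $2L\bar D_k(O)$. Lemma \ref{lem:laplace} gives
\[
\E\big[(e^{\E[U_a\mid\F_k]-U_a}-1)^2\mid\F_k\big]
\le\exp\Big(2L^2\sum_O\bar D_k(O)^2\Big)\,e^{2L\bar D_k(\D)}\,\E\big[e^{-2L\bar D_a(\D)}\mid\F_k\big]-1.
\]
As $a\to\infty$, the right side converges a.s.\ to the same expression with $\bar D_\infty(\D)$ in place of $\bar D_a(\D)$. Call this limit $\Delta_k$.

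Now let $k\to\infty$. The sum $\sum_O\bar D_k(O)^2$ is at most $\bar D_k(\D)\max_O\bar D_k(O)$, so it tends to $0$ in probability by Lemma \ref{lem:small}. By martingale convergence,
\[
e^{2L\bar D_k(\D)}\,\E\big[e^{-2L\bar D_\infty(\D)}\mid\F_k\big]\to1\quad\text{a.s.}
\]
Hence $\Delta_k\to0$ in probability. By the conditional Markov inequality, for every $\eta>0$,
\[
\limsup_{a\to\infty}\,\P\big(|e^{\E[U_a\mid\F_k]-U_a}-1|>\eta\big)\le\E\big[1\wedge(\Delta_k/\eta^2)\big]\xrightarrow[k\to\infty]{}0.
\]
Together with \eqref{eq:mean} and $\bar D_k(f)\to\bar D_\infty(f)$, this proves that $U_a\to c_L\bar D_\infty(f)$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
On $[0,\infty)$, the function $\phi(x)=e^{-x}-1+x$ is increasing and at most $x^2/2$. Fix $i$, and let $v=\E V_i$ and $q=\E e^{-V_i}$. By Jensen's inequality, $0\le-\log q\le v$. Using $\log x\le x-1$, we get
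\[
\log\E e^{2(\E U_i-U_i)}\le\E\phi(2U_i)\le\E\phi(V_i)=v+\log q+\phi(-\log q)\le\log\E e^{v-V_i}+v^2/2.
\]
Summing over $i$ bounds $\E e^{2(\E U-U)}$ by $\exp(\frac12\sum(\E V_i)^2)\,\E e^{\E V-V}$. To finish, expand the square in the statement and use $\E e^{\E U-U}\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
For a component $O$ of $\D\setminus A_{k+4}$, let $H_k(O)=\int_Or_k(w)^{-2}dw$. This is the hyperbolic area of $O$ within the component of $\D\setminus A_k$ that contains it. Write $H_k(z)=H_k(O)$ for $z\in O$. By (F1) and (F2), given $\F_k$, the variable $H_k(z)$ has the law of $H=H_0(0)$. By (F4), $H$ is a.s.\ finite, as $4\ge\pi$.

Let $p_a$ be the density of $\bar D_a$. We have the two pointwise bounds
\[
p_{k+4}\le e^{\beta+4}e^{-X_k}r_k^{-2},\qquad p_{k+4}\le e^8(p_k+e^{2k}r_k^2).
\]
The first follows from $y^+\le e^y$, which gives $p_a\le e^{\beta+a}$. For the second, put $T=\log(r_k/r_{k+4})\ge0$, and use $X_{k+4}\le X_k+2T$ and $2Te^{-2T}\le1$.

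Fix $L>0$. By the first bound and \eqref{eq:koebe}, every component with $H_k(O)\le L$ has $\bar D_{k+4}(O)\le CL\,M_k(\D)^{1/2}$, which tends to $0$ a.s.\ by Theorem \ref{thm:der}. By the second bound, the total mass of all other components has mean at most
\[
e^8\,\P(H>L)\,\big(\bar D_0(\D)+M_0(\D)\big).
\]
This does not depend on $k$, and it tends to $0$ as $L\to\infty$.
\end{proof}

\begin{thebibliography}{DRSV14b}

\bibitem[A\"id15]{Ai} E. A\"id\'ekon. The extremal process in nested conformal loops. Preprint, 2015.

\bibitem[AS14]{AS} E. A\"id\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42, 2014.

\bibitem[ALS20]{ALS} J. Aru, T. Lupu and A. Sep\'ulveda. First passage sets of the 2D continuum Gaussian free field. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem[APS20]{APS} J. Aru, E. Powell and A. Sep\'ulveda. Liouville measure as a multiplicative cascade via level sets of the Gaussian free field. \emph{Ann. Inst. Fourier} 70, 2020. arXiv:1701.05872.

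\bibitem[ASW19]{ASW} J. Aru, A. Sep\'ulveda and W. Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. \emph{J. Inst. Math. Jussieu} 18, 2019.

\bibitem[Ber17]{Ber} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22, 2017.

\bibitem[BK04]{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36, 2004.

\bibitem[BM19]{BM} P. Boutaud and P. Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24, 2019. arXiv:1902.05330.

\bibitem[DRSV14a]{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42, 2014.

\bibitem[DRSV14b]{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330, 2014.

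\bibitem[DS11]{DS} B. Duplantier and S. Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.

\bibitem[HRV18]{HRV} Y. Huang, R. Rhodes and V. Vargas. Liouville quantum gravity on the unit disk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem[Kah85]{Kah} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.

\bibitem[Lac22]{Lac} H. Lacoin. Critical Gaussian multiplicative chaos revisited. arXiv:2209.06683, 2022.

\bibitem[Mad16]{Mad} T. Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem[MZ16]{MZ} P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.

\bibitem[Pow18]{Pow} E. Powell. Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation. \emph{Electron. J. Probab.} 23, 2018. arXiv:1704.06058.

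\bibitem[RY99]{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[SS13]{SS} O. Schramm and S. Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.

\end{thebibliography}

\end{document}
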